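\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Chst}{\mathsf{Ch}^{st}}
\newcommand{\Chfrak}{\mathfrak{Ch}}
\newcommand{\homf}{\mathfrak{H}om}
\newcommand{\mfG}{\mathfrak{G}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\sis}{\mathcal{S}_{sis}}
\newcommand{\qis}{\mathcal{S}_{qis}}
\newcommand{\ATF}{(\A,\mcT,\mcF)}
\newcommand{\risom}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Hom}{Hom}
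\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Decorated complexes and the tilt of $\Ch(\A)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $\B$ be the Happel--Reiten--Smal\o\ tilt of an abelian category
  $\A$. Noohi described the categories $\Ch(\B)$ and $\mcD(\B)$ by
  means of decorated complexes in $\A$. We give a short proof of his
  theorem, including its bounded, strict and DG forms. The idea is to
  tilt the abelian category $\Ch(\A)$: the result is $\Ch(\B)$, and a
  decorated complex is a two-term complex over $\Ch(\A)$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Tilting at a torsion pair was introduced by Happel, Reiten and Smal\o\
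\cite{HRS} in their study of quasi-tilted algebras. It is now a standard
source of abelian categories, both in representation theory and in the
theory of stability conditions \cite{Br}. From an abelian category $\A$
with a torsion pair $(\mcT,\mcF)$ it produces the heart $\B$ of a
$t$-structure on $\mcD(\A)$. If the torsion pair is tilting or
cotilting, then $\B$ is derived equivalent to $\A$. Chen \cite{Chen}
has a short proof of this, and Chen, Han and Zhou \cite{CHZ} determined
when the realization functor $\mcD^b(\B)\to\mcD^b(\A)$ is an
equivalence. In general it is not one.

Noohi \cite{No} found a description of $\mcD(\B)$ in terms of $\A$ that
holds for every torsion pair. The difficulty is that the differentials
of a complex in $\B$ are only morphisms in $\mcD(\A)$, and they all
have to be replaced at once by data in $\A$. Noohi represents each of
them by a `butterfly' diagram. He computes composites, kernels,
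cokernels and images of butterflies, constructs links between
consecutive ones, and shows by a series of diagram chases that the
links form a complex which depends functorially on the data. We know
of no other proof of his theorem.

In this note we replace the whole complex in one step, by applying
the tilting construction to the abelian category $\Ch(\A)$. No
morphism in $\B$ has to be composed explicitly, and no kernel or
cokernel in $\B$ has to be written down.

\medskip

\noindent{\bf Outline of the main results}

\medskip

Let $\E$ be the category whose objects are the two-term complexes
$[X^{-1}\to X^0]$ in $\A$ with kernel in $\mcF$ and cokernel in $\mcT$,
and whose morphisms are chain maps. There is an evident functor
$L\colon\E\to\B$. The following notions are taken from \cite{No}.

\begin{itemize}
  \item[$\diamond$] A {\bf decorated complex} is a complex $(E,\delta)$
  in $\A$ with subobjects $M^n\subseteq E^n$, on which no condition is
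  imposed. Morphisms are chain maps that preserve the subobjects. We
  write $V^n:=E^{n+1}/M^{n+1}$, denote the projection by
  $q\colon E^{n+1}\to V^n$, and put
    $$\gr^nE:=[M^n\xrightarrow{\,q\delta\,}V^n].$$

  \item[$\diamond$] $\Ch\ATF$ is the category of decorated complexes
  with $\gr^nE\in\E$ for all $n$. A morphism $f$ in it belongs to
  $\sis$ if every $\gr^nf$ is a quasi-isomorphism, and to $\qis$ if $f$
  is a quasi-isomorphism of the underlying complexes.

  \item[$\diamond$] Shifts and mapping cones of decorated complexes are
  the usual ones, with the shifted and the direct sum decoration. They
  preserve $\Ch\ATF$. A triangle in $\qis^{-1}\Ch\ATF$ is distinguished
  if it is isomorphic to a mapping cone triangle.

  \item[$\diamond$] An object of $\Chst(\B)$ is a graded object $W$ of
  $\E$ together with a differential on $LW$. A morphism, called
  {\bf strict}, is a family $u$ of chain maps such that $Lu$ commutes
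  with the differentials. The chain maps themselves are part of the
  data.
\end{itemize}

Throughout, we fix $*\in\{\emptyset,+,-,b\}$. The symbols $\Ch$,
$\Chst$ and $\Gr$ (graded objects) always refer to objects satisfying
the boundedness condition $*$. Thus $\mcD^*(\B)$ is the localization of
$\Ch(\B)$ at the quasi-isomorphisms.

\begin{thm}[Noohi]\label{T:main}
  There is a functor $G\colon\Ch\ATF\to\Ch(\B)$, with
  $(GE)^n\cong\gr^nE$, that has the following properties.
  \begin{itemize}
    \item[(a)] $Gf$ is an isomorphism if and only if $f\in\sis$, and
    $G$ induces an equivalence
      $$\sis^{-1}\Ch\ATF\risom\Ch(\B).$$
    \item[(b)] $Gf$ is a quasi-isomorphism if and only if $f\in\qis$,
    and $G$ induces an equivalence of triangulated categories
      $$\qis^{-1}\Ch\ATF\risom\mcD^*(\B).$$
    \item[(c)] $G$ lifts to an equivalence $\Ch\ATF\risom\Chst(\B)$,
    given on the underlying graded objects by $\gr$.
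  \end{itemize}
\end{thm}

This comprises Theorems 1.1, 6.1 and 7.3 and Corollary 6.2 of
\cite{No}. Nothing is assumed about $\A$ or the torsion pair. The
functor $G$ is isomorphic to Noohi's; see Remark \ref{R:compare}.

The proof of (a) is the chain of equivalences
  $$\sis^{-1}\Ch\ATF\ \cong\
    \left\{\begin{array}{c}\text{two-term complexes}\\
           \text{over }\Ch(\A)\end{array}\right\}[\text{q-iso}^{-1}]
    \ \cong\ \text{tilt of }\Ch(\A)\ \cong\ \Ch(\B).$$
The first is given by explicit formulas ($\S$\ref{SS:functors}), the
second by truncation (Lemma \ref{L:trunc}), and the third by the
adjunction between complexes and graded objects (Proposition
\ref{P:tilt}). Part (b) needs one long exact sequence in addition.
Part (c), which is the starting point in \cite{No}, is not needed for
(a) and (b); we derive it in Section \ref{S:strict} from the same
adjunction. The DG version (\cite{No}, Theorem 1.2) is deduced in
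Section \ref{S:DG}.

The principle that forming a heart commutes with forming complexes or
diagrams is not new. It goes back to the description of a heart in the
filtered derived category by Beilinson, Bernstein and Deligne
(\cite{BBD}, $\S$3.1; see also \cite{Be}). Saor\'{\i}n,
\v{S}\v{t}ov\'{\i}\v{c}ek and Virili (\cite{SSV}, Theorem A) prove it
for diagrams in a strong stable derivator, and Raksit \cite{Ra} and
Ariotta \cite{Ar} have versions for complexes in stable
$\infty$-categories. Proposition \ref{P:tilt} is an elementary instance
of this principle. Its proof is the argument for Beck's monadicity
theorem in the abelian case (\cite{ML}, VI.7; \cite{CCZ}, Theorem 2.1).
We use none of these results, and no result of \cite{No}. Our
contribution is the reduction of Noohi's theorem to this instance.

\tableofcontents

\section{Torsion pairs and their hearts}\label{S:hearts}

In this section $\C$ is any abelian category with a torsion pair
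$(\mcT,\mcF)$. This means that $\Hom(\mcT,\mcF)=0$ and that every
object $N$ has a subobject $tN\in\mcT$ with $N/tN\in\mcF$. The
subobject $tN$ is functorial, $\mcT$ is closed under quotients, and
$\mcF$ is closed under subobjects. We work in a universe large enough
for all localizations to exist. Formulas involving elements are
shorthand for matrices of morphisms.

\subsection{The tilted $t$-structure}\label{SS:t}

By (\cite{HRS}, Proposition I.2.1; see also \cite{BV}, $\S$5.4), there
is a $t$-structure on the derived category $\mcD(\C)$ with
\begin{itemize}
  \item[$\blacktriangleright$] $\mcD^{\leq0}=\{K \mid H^0K\in\mcT,\
     H^iK=0 \text{ for } i>0\}$,
  \item[$\blacktriangleright$] $\mcD^{\geq0}=\{K \mid H^{-1}K\in\mcF,\
     H^iK=0 \text{ for } i<-1\}$.
\end{itemize}
We write $\B(\C)$ for its heart and $\bbH^n$ for its cohomology
functors. We write $\E(\C)$ for the category of complexes concentrated
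in degrees $-1,0$ that lie in $\B(\C)$, with chain maps as morphisms,
and $L\colon\E(\C)\to\B(\C)$ for the natural functor. So $\B=\B(\A)$
and $\E=\E(\A)$.

An exact functor between abelian categories that preserves both torsion
and torsion-free objects induces a $t$-exact functor of derived
categories, and hence an exact functor of hearts (\cite{BBD},
$\S$1.3). Natural transformations between such functors pass to derived
categories and hearts, and therefore so do adjunctions.

The functor $\bbH^0$ can be computed on complexes. For a complex $K$,
let $R^n\subseteq K^n$ be the preimage of $tH^nK$ in the cocycles.
There are natural chain maps
\begin{equation}\label{E:zigzag}
  K\longleftarrow(\cdots\to K^{-2}\to K^{-1}\to R^0)
   \longrightarrow hK:=[K^{-1}/R^{-1}\to R^0],
\end{equation}
and $H^{-1}(hK)=H^{-1}K/tH^{-1}K$, $H^0(hK)=tH^0K$. These maps are the
two truncations of the $t$-structure, so $hK$ represents $\bbH^0K$. In
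particular, $K$ is acyclic if and only if $\bbH^nK=0$ for all $n$.

\subsection{The heart as a localization}

\begin{lem}\label{L:trunc}
  The functor $L$ induces an equivalence between $\B(\C)$ and the
  localization of $\E(\C)$ at the quasi-isomorphisms. Every arrow of
  $\B(\C)$ is isomorphic to one of the form $Lf$.
\end{lem}

\begin{proof}
  The functor $h$ takes values in $\E(\C)$ and preserves
  quasi-isomorphisms, so it induces a functor from $\mcD(\C)$ to the
  localization of $\E(\C)$. It is the identity on $\E(\C)$, and both
  maps in \eqref{E:zigzag} are quasi-isomorphisms if $K\in\B(\C)$. So
  its restriction to $\B(\C)$ is an inverse equivalence. For the last
  statement, an arrow of $\B(\C)$ is a roof, so it is isomorphic to the
  class of a chain map $g$; take $f=hg$.
\end{proof}

\section{The tilt of $\Ch(\A)$}\label{S:tilt}

Since $t$ is functorial, the abelian categories $\Gr(\A)$ and $\Ch(\A)$
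carry torsion pairs defined term by term. In this section we identify
their tilts. Apply $\S$\ref{SS:t} to the functors $\ev^n$ that take the
$n$th term, and to the differential $\ev^n\to\ev^{n+1}$. We obtain exact
functors
  $$\B(\Gr(\A))\to\Gr(\B)\qquad\text{and}\qquad
    \Lambda\colon\B(\Ch(\A))\to\Ch(\B).$$

\subsection{Graded objects}\label{SS:graded}

The first functor is an equivalence. Indeed, for a set $I$, complexes,
homotopies and quasi-isomorphisms in $\A^I$ are $I$-indexed families of
the same things in $\A$. Hence so are roofs and equivalences between
roofs, and $\mcD(\A^I)=\mcD(\A)^I$. This settles the unbounded case. In
the bounded cases, any two objects on either side are supported, up to
isomorphism, in an interval $I$ for which $\A^I$ is a direct factor of
$\Gr(\A)$, and we apply the same formula. From now on we identify
$\B(\Gr(\A))$ with $\Gr(\B)$.

\subsection{Complexes}\label{SS:complexes}

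Over any additive category, the forgetful functor
$U\colon\Ch\to\Gr$ has a left adjoint $J$, given by
  $$(JV)^n=V^n\oplus V^{n-1},\qquad d(v,w)=(0,v).$$
The unit is $\eta(v)=(v,0)$, and the counit is $\epsilon(v,w)=v+dw$.
Over $\A$, both $J$ and $U$ are exact and preserve torsion and
torsion-free objects. So they remain adjoint on the derived categories
and on the hearts.

\begin{prop}\label{P:tilt}
  The functor $\Lambda\colon\B(\Ch(\A))\to\Ch(\B)$ is an equivalence.
\end{prop}

\begin{proof}
  Both categories have an adjunction $(J,U)$ with $\Gr(\B)$. Since $J$,
  $U$ and $\eta$ are given by the same formulas over $\A$ and over $\B$,
  we have $U\Lambda=U$ and $\Lambda J=J$, compatibly with the units.
  Therefore $\Lambda$ induces a bijection
    $$\Hom(JV,Y)=\Hom(V,UY)=\Hom(\Lambda JV,\Lambda Y)$$
  for all $V$ and $Y$.

  In both categories, $U$ is exact and kills no nonzero object, and
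  $U\epsilon$ is a split epimorphism. So $\epsilon$ is an epimorphism,
  and every object $X$ has a presentation
    $$JV_1\to JV_0\to X\to0.$$
  As $\Lambda$ is exact and $\Hom(-,Y)$ is left exact, the above
  bijection extends to all $X$; that is, $\Lambda$ is fully faithful.
  Finally, an object of $\Ch(\B)$ is the cokernel of a map
  $\Lambda JV_1\to\Lambda JV_0$. This map is $\Lambda\varphi$ for some
  $\varphi$, and its cokernel is $\Lambda(\coker\varphi)$.
\end{proof}

A two-term complex over $\Ch(\A)$ is a double complex with two rows,
so $\E(\Ch(\A))=\Ch(\E)$. Under this identification, $\Lambda L$
applies $L\colon\E\to\B$ term by term, and we denote it again by $L$.
Lemma \ref{L:trunc} for $\C=\Ch(\A)$ now reads as follows.

\begin{cor}\label{C:double}
  The functor $L\colon\Ch(\E)\to\Ch(\B)$ induces an equivalence between
  $\Ch(\B)$ and the localization of $\Ch(\E)$ at the termwise
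  quasi-isomorphisms. Every arrow of $\Ch(\B)$ is isomorphic to one of
  the form $Lf$.
\end{cor}

\section{Decorated complexes and the derived category of $\B$}
\label{S:decorated}

In this section we compare decorated complexes with $\Ch(\E)$, and
prove parts (a) and (b) of Theorem \ref{T:main}.

\subsection{The functors $\Gamma$ and $\Tot$}\label{SS:functors}

To a decorated complex $E$ we attach the two-term complex over $\Ch(\A)$
  $$\Gamma E:=[E\xrightarrow{\,\gamma\,}JV],\qquad
    \gamma(e)=(q\delta e,\,qe).$$
The inclusion $M^n\subseteq E^n$ and the unit $\eta$ define a natural
monomorphism
  $$j\colon\gr^nE=[M^n\to V^n]\longrightarrow
    (\Gamma E)^n=[E^n\to V^n\oplus V^{n-1}].$$
Its cokernel is $[V^{n-1}\xrightarrow{\id}V^{n-1}]$, so $j$ is a
quasi-isomorphism. Thus $E\in\Ch\ATF$ if and only if
$\Gamma E\in\Ch(\E)$, and $f\in\sis$ if and only if $\Gamma f$ is a
termwise quasi-isomorphism. We define
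  $$G:=L\Gamma\colon\Ch\ATF\to\Ch(\B).$$

In the other direction, let $X=[P\xrightarrow{a}Q]\in\Ch(\E)$, where
$P$ and $Q$ are complexes in $\A$. Let $\Tot X$ be its total complex,
  $$(\Tot X)^n=P^n\oplus Q^{n-1},\qquad\delta(x,y)=(dx,\,ax-dy),$$
decorated by the subobjects $P^n$. Then $\gr^n\Tot X=X^n$. So $\Tot$
takes values in $\Ch\ATF$ and sends termwise quasi-isomorphisms to
$\sis$.

\begin{proof}[Proof of Theorem \ref{T:main}\,{\rm(a)}]
  Consider the natural maps
  \begin{align*}
    \alpha&\colon E\to\Tot\Gamma E, & \alpha(e)&=\big(e,(qe,0)\big),\\
    \beta&\colon\Gamma\Tot X=[\Tot X\to JQ]\to[P\to Q]=X,
       & \beta&=(\pr_1,\epsilon).
  \end{align*}
  They are morphisms because $\gamma e-d(qe,0)=(q\delta e,0)$ and
  $\epsilon\gamma(x,y)=(ax-dy)+dy=ax$. We have $\gr\alpha=j$ and
  $\beta j=\id$. Hence $\alpha\in\sis$, and $\beta$ is a termwise
  quasi-isomorphism. So $\Gamma$ and $\Tot$ induce inverse equivalences
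  between $\sis^{-1}\Ch\ATF$ and the localization of $\Ch(\E)$ at the
  termwise quasi-isomorphisms. Now apply Corollary \ref{C:double}. The
  criterion for $Gf$ to be an isomorphism follows from
  $(Gf)^n\cong\gr^nf$.
\end{proof}

Note that $\alpha$ also lies in $\qis$. It is a section of the
projection $\Tot\Gamma E\to E$, whose kernel $JV[-1]$ is contractible.

\subsection{Cohomology of the total complex}\label{SS:cohomology}

The next lemma is proved by the usual argument for cellular cohomology.

\begin{lem}\label{L:cell}
  For $X\in\Ch(\E)$ we have $H^n(LX)\cong\bbH^n(\Tot X[1])$ in $\B$. In
  particular, $LX$ is acyclic if and only if $\Tot X$ is.
\end{lem}

\begin{proof}
  Put $C=\Tot X[1]$, and let $C_n\subseteq C$ be the subcomplex formed
  by the $P^i$ and $Q^i$ with $i\geq n$. It vanishes below degree
  $n-1$, and $H^{n-1}C_n\subseteq\ker a^n\in\mcF$; so
  $C_n\in\mcD^{\geq n}$. The quotient $C/C_n$ vanishes above degree
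  $n-1$, and $H^{n-1}(C/C_n)$ is a quotient of $\coker a^{n-1}\in\mcT$;
  so $C/C_n\in\mcD^{\leq n-1}$. Since $C_n/C_{n+1}\cong X^n[-n]$, we
  have exact sequences
    $$0\to\bbH^nC_n\to X^n\to\bbH^{n+1}C_{n+1}\to\bbH^{n+1}C_n\to0$$
  in $\B$. The composite of the middle map with the monomorphism
  $\bbH^{n+1}C_{n+1}\to X^{n+1}$ is the connecting map of
  $C_n/C_{n+2}$, which is $\pm d^n$. It follows that
  $\bbH^nC_n=\ker d^n$ for all $n$, and then that
  $\bbH^{n+1}C_n=H^{n+1}(LX)$. Finally, $\bbH^{n+1}C_n=\bbH^{n+1}C$
  because $C/C_n\in\mcD^{\leq n-1}$.
\end{proof}

\subsection{Passing to the derived category}

\begin{proof}[Proof of Theorem \ref{T:main}\,{\rm(b)}]
  The functor $L$ commutes with shifts and mapping cones. So does
  $\Tot$, by the isomorphism that changes the sign of the $Q$-component
  of the shifted object. Let $\mcW$ be the class of maps $f$ in
  $\Ch(\E)$ such that $Lf$ is a quasi-isomorphism. Lemma \ref{L:cell},
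  applied to $\Cone(f)$, shows that $f\in\mcW$ if and only if
  $\Tot f\in\qis$. For a map $g$ of decorated complexes, using
  $\alpha\in\qis$, we get
    $$g\in\qis\iff\Tot\Gamma g\in\qis\iff\Gamma g\in\mcW.$$
  This is the first assertion. Now consider the functors
    $$\qis^{-1}\Ch\ATF\xleftarrow{\ \Tot\ }\mcW^{-1}\Ch(\E)
      \xrightarrow{\ L\ }\mcD^*(\B).$$
  The left one is an equivalence with inverse $\Gamma$, since
  $\alpha\in\qis$ and $\beta\in\mcW$. The right one is an equivalence by
  Corollary \ref{C:double}: the class $\mcW$ contains the termwise
  quasi-isomorphisms, and every quasi-isomorphism in $\Ch(\B)$ is
  isomorphic to $Lf$ with $f\in\mcW$. So $G=L\Gamma$ induces an
  equivalence.

  Both functors commute with shifts and preserve mapping cone
  triangles. Moreover, every mapping cone triangle at either end comes,
  up to isomorphism, from $\Ch(\E)$. On the left, $\alpha$ and the five
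  lemma identify the triangle of $g$ with that of $\Tot\Gamma g$. On
  the right, use the last statement of Corollary \ref{C:double}. So the
  equivalence identifies the two classes of distinguished triangles.
\end{proof}

\begin{rem}\label{R:compare}
  The functor $G$ of \cite{No} has terms $\gr^nE$. Its differential is
  the butterfly with middle term $E^n$, that is, the roof
    $$\gr^{n-1}E\xleftarrow{\ s\ }
      [M^{n-1}\oplus M^n\xrightarrow{(\delta,\,\mathrm{incl})}E^n]
      \xrightarrow{\ r\ }\gr^nE,$$
  where $s=(\pr_1,q)$ and $r=(\pr_2,q\delta)$. If $d$ is the
  differential of $\Gamma E$, then $djs+jr$ is null-homotopic, the
  homotopy being $\id_{E^n}$. So the maps $(-1)^nj$ form a natural
  isomorphism from Noohi's functor to ours.
\end{rem}

\section{Strict morphisms}\label{S:strict}

Transporting the differential of $GE$ along $j$ makes $\gr E$ an object
of $\Chst(\B)$. In this section we show that the resulting functor is
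an equivalence. We first return to an arbitrary $\C$, as in Section
\ref{S:hearts}. For $X\in\E(\C)$, let $p_X\colon X^0\to X$ be the
inclusion; it is part of a distinguished triangle
$X^{-1}\xrightarrow{d_X}X^0\to X\to X^{-1}[1]$.

\begin{lem}\label{L:lift}
  {\rm(i)} Let $V\in\C$ and $K\in\B(\C)$, and let $p\colon V\to K$ be a
  morphism in $\mcD(\C)$ such that $H^0p$ is an epimorphism. Then there
  are $X\in\E(\C)$ with $X^0=V$ and an isomorphism $X\cong K$ that
  takes $p_X$ to $p$.

  {\rm(ii)} Let $X,Y\in\E(\C)$. Let $\varphi\colon X\to Y$ in $\B(\C)$
  and $g\colon X^0\to Y^0$ satisfy $\varphi p_X=p_Yg$ in $\mcD(\C)$.
  Then the chain maps $(f,g)$ that represent $\varphi$ form a nonempty
  torsor under $\Hom(X^0,H^{-1}Y)$, where $k$ acts by
  $f\mapsto f+kd_X$.
\end{lem}

\begin{proof}
  (i) Choose a triangle $N\to V\xrightarrow{p}K\to N[1]$. The long
  exact sequence shows that $N$ has cohomology only in degree $0$. Take
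  $X=[H^0N\to V]$.

  (ii) Since $p_Ygd_X=\varphi p_Xd_X=0$, we have $gd_X=d_Yf_0$ for some
  $f_0$. The chain maps with second component $g$ are the $(f_0+k,g)$
  with $k\colon X^{-1}\to H^{-1}Y$. Apply $\Hom(-,Y)$ to the triangle of
  $X$. Since $\Hom(X[1],Y)=0$, and $\Hom(N[1],Y)=\Hom(N,H^{-1}Y)$ for
  $N\in\C$, we get an exact sequence
    $$0\to\Hom(X^0,H^{-1}Y)\to\Hom(X^{-1},H^{-1}Y)\to\Hom(X,Y)
      \to\Hom(X^0,Y).$$
  Up to sign, the middle map sends $k$ to the class of $(k,0)$. The
  last map kills $\varphi-(f_0,g)$, and the claim follows.
\end{proof}

We will also use three properties of $\Gamma$ that are read off from
its definition.
\begin{itemize}
  \item[$\triangleright$] For any graded object $V$, the chain maps
  $E\to JV$ are the maps $(q\delta,q)$, where the
  $q\colon E^{n+1}\to V^n$ are arbitrary.
  \item[$\triangleright$] The morphisms of decorated complexes
  $E\to E'$ that induce $g\colon V\to V'$ are the $f$ for which
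  $(f,Jg)$ is a chain map $\Gamma E\to\Gamma E'$.
  \item[$\triangleright$] The map $p_{\Gamma E}\colon JV\to\Gamma E$ is
  adjoint to $jp_{\gr E}\colon V\to U\Gamma E$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T:main}\,{\rm(c)}]
  {\em Full faithfulness.} Let $u=(u^{-1},u^0)\colon\gr E\to\gr E'$ be a
  strict morphism. By Proposition \ref{P:tilt}, $Lu$ corresponds to a
  unique $\varphi\colon\Gamma E\to\Gamma E'$ in $\B(\Ch(\A))$. Taking
  adjoints in $up_{\gr E}=p_{\gr E'}u^0$ gives
  $\varphi p_{\Gamma E}=p_{\Gamma E'}Ju^0$. We apply Lemma
  \ref{L:lift}\,(ii) twice. In $\Ch(\A)$, it shows that the morphisms
  $f\colon E\to E'$ which induce $u^0$ and $\varphi$ form a torsor under
  $\Hom(JV,H^{-1}\Gamma E')$. In $\Gr(\A)$, it shows that the chain
  maps which have second component $u^0$ and represent $Lu$ form a
  torsor under $\Hom(V,H^{-1}\gr E')$. The two groups are isomorphic by
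  adjunction. The map $f\mapsto\gr f$ between the torsors is
  equivariant, because $\gamma|_M=\eta q\delta$, and so it is
  bijective. Hence exactly one $f$ has $\gr f=u$.

  {\em Essential surjectivity.} Let $W=[N\to V]$, with a differential on
  $LW$, be an object of $\Chst(\B)$. By Proposition \ref{P:tilt}, the
  complex $LW$ is isomorphic to $\Lambda K$ for some
  $K\in\B(\Ch(\A))$. Let $p\colon JV\to K$ be adjoint to
  $p_W\colon V\to W\cong UK$. The map $H^0p$ is an epimorphism, even
  when restricted to $\eta(V)$. By Lemma \ref{L:lift}\,(i), we may take
    $$K=[E\xrightarrow{(q\delta,\,q)}JV],\qquad p=p_K.$$
  Since $\eta(V)$ maps onto $H^0K$, the map $q$ is an epimorphism. So
  $K=\Gamma E$ for the decoration $M=\ker q$. The resulting isomorphism
  $L\gr E\cong LW$ commutes with the differentials and with the maps
  from $V$. By Lemma \ref{L:lift}\,(ii), it is represented by a chain
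  map $(f,\id_V)$, and $f$ is an isomorphism by the five lemma.
\end{proof}

By (a) and (b), this equivalence takes $\sis$ and $\qis$ to the classes
of strict morphisms that become isomorphisms and quasi-isomorphisms in
$\Ch(\B)$, respectively.

\section{The DG version}\label{S:DG}

Following (\cite{No}, $\S$9.2), let $\homf(E,E')^k$ consist of the maps
$g\colon E\to E'$ of degree $k$ such that both $g$ and
$\partial g=\delta g-(-1)^kg\delta$ preserve the decorations. This
defines a DG category $\Chfrak\ATF$ that has shifts and cones and whose
closed morphisms of degree $0$ are those of $\Ch\ATF$. (In \cite{No}
the hom complexes are also divided by an acyclic ideal, which does not
change the quasi-equivalence class.)

Write $\bar g$ for the map that $g$ induces on $V$, and put
  $$\Gamma g=(g,\tilde g),\qquad
    \tilde g(v,w)=\big((-1)^k\bar gv+\overline{\partial g}\,w,\
                       \bar gw\big).$$
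Substitution gives $\tilde g\gamma=\gamma g$,
$\partial\tilde g=\widetilde{\partial g}$ and
$\widetilde{gg'}=\tilde g\tilde g'$. So $G=L\Gamma$ extends to a DG
functor $\mfG\colon\Chfrak\ATF\to\Chfrak(\B)$, where $\Chfrak(\B)$ is
the usual DG category of complexes.

\begin{thm}\label{T:DG}
  {\rm(i)} The functor $\mfG$ induces a quasi-equivalence between the DG
  quotients of $\Chfrak\ATF$ and $\Chfrak(\B)$ by the acyclic
  complexes.

  {\rm(ii)} The map $\homf(E,E')\to\homf(GE,GE')$ is a
  quasi-isomorphism if all $V^n$ are projective, or if all $M'^n$ are
  injective. If $\A$ has enough projectives (respectively, injectives),
  then every object of $\Ch(\B)$ is isomorphic to some $GE$ with all
  $V^n$ projective (respectively, all $M^n$ injective).
\end{thm}

\begin{proof}
  (i) A DG quotient of a pretriangulated DG category is a quasi-functor
  out of it that induces the Verdier quotient on homotopy categories. It
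  exists and is unique up to quasi-equivalence (Keller \cite{Ke};
  Drinfeld \cite{Dr}, $\S$1.2 and Theorem 1.6.2). The two Verdier
  quotients here are $\qis^{-1}\Ch\ATF$ and $\mcD^*(\B)$, since
  inverting quasi-isomorphisms identifies homotopic maps, by means of
  the cylinder. By Theorem \ref{T:main}\,(b), the composite of $\mfG$
  with the quotient of $\Chfrak(\B)$ is therefore a DG quotient of
  $\Chfrak\ATF$.

  (ii) The hypotheses are stable under shifts, so it is enough to treat
  $H^0$. For $\varphi\colon X\to Y$ in $\B$, the obstruction to writing
  $\varphi p_X=p_Yg$ lies in $\Ext^1(X^0,Y^{-1})$. So, by Lemma
  \ref{L:lift}\,(ii), every map $GE\to GE'$ comes from a strict one,
  and hence from a map $E\to E'$ by Theorem \ref{T:main}\,(c). This
  gives surjectivity.

  Suppose that $Gf$ is null-homotopic. Then it factors through
  $G\Cone(\id_E)$. The pair $(\Cone(\id_E),E')$ satisfies the same
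  hypothesis, so after subtracting a null-homotopic map from $f$ we may
  assume that $Gf=0$. A chain map $X\to Y$ that vanishes in $\B$ is
  null-homotopic: its second component factors through $d_Y$, so we may
  take it to be zero, and then Lemma \ref{L:lift}\,(ii) applies. Let
  $k\colon V^n\to M'^n$ be null-homotopies of the $\gr^nf$. Then
  $\gr\partial(kq)=\gr f$, so $f=\partial(kq)$ by Theorem
  \ref{T:main}\,(c). This gives injectivity.

  For the last statement, choose a two-term model for each term of the
  complex, taking $0$ for the zero terms. Pull it back along an
  epimorphism from a projective, or push it out along a monomorphism
  into an injective, and apply Theorem \ref{T:main}\,(c).
\end{proof}

If $\A$ has enough projectives or injectives, then (ii) says that
$\mfG$ restricts to a quasi-equivalence from a full DG subcategory of
$\Chfrak\ATF$ to $\Chfrak(\B)$. If $\B$ has enough injectives or
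projectives as well, we can restrict further to the objects whose
images are complexes of such. This gives the derived equivalences of
(\cite{No}, Theorems 1.2 and 10.9), for $\sis$ and for $\qis$. Part (i)
shows that the equivalence for $\qis$, expressed through DG quotients,
needs none of these hypotheses.

\end{document}
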